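# Pushforwards of p-adic differential equations in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojković and Poineau computed the radii of convergence of the pushforward of a $p$-adic differential equation along a finite étale morphism of curves. We prove an exact formula for finite étale morphisms in every dimension. The main step is to show that the preimage of a generic polydisc is a disjoint union of polydiscs, with coordinates given by functions on an étale neighbourhood and with piecewise monomial polyradii. We deduce optimal bounds in terms of intrinsic radii and a conductor–discriminant inequality, and we compare the radii with the Abbes–Saito filtration.

## 1. Introduction

### 1.1. Previous results

Let $\varphi:Y\to X$ be a finite étale morphism of quasi-smooth Berkovich curves over an algebraically closed field. Bojković and Poineau [BP, Theorem 3.6] express the radii of $\varphi_*\mathcal E$ at a non-rigid point through the radii of $\mathcal E$ and Temkin's profile function [Te]. Baldassarri and Bojković [BB] then related the radiality of $\varphi$ to $\varphi_*\mathcal O$. Bojković [Bo] constructed optimal bases of solutions for direct images along finite maps of discs.

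These results use the fact that the preimage of a disc under a finite map of discs is a union of discs. In several variables, the pushforward formulas known to me concern tame extensions and the Frobenius map in one coordinate (Kedlaya–Xiao [KX, §1.4]). Xiao [Xi] relates radii to ramification for discretely valued fields. The relation with ramification of higher-dimensional analytic fields is left open in [BP, Remark 4.4].

We treat all finite étale maps in all dimensions. We assume residue characteristic $p>0$, since otherwise every extension is tame.

### 1.2. Setting

Let $F$ be a complete nonarchimedean field of characteristic $0$ and residue characteristic $p$. Suppose given commuting bounded derivations $\partial_1,\dots,\partial_n$ of $F$ and elements $t_1,\dots,t_n$ such that $(\partial_it_j)$ is the identity matrix. The $\partial_i$ extend uniquely to $\bar F$ and are bounded on each finite extension. Let $K$ be the completion of $\bar F$, and put $\omega=|p|^{1/(p-1)}$.

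A *differential module* is a finite-dimensional vector space with commuting operators $\nabla_i$ satisfying the Leibniz rule. If it has rank $m$, its *constituents* $W_1,\dots,W_m$ are its Jordan–Hölder factors, each listed as many times as its dimension.

A *chart* $(L,u)$ is a finite extension $L\subset\bar F$ of $F$ together with $u\in L^n$ such that $\det(\partial_iu_j)\ne0$. It has commuting dual derivations $\partial/\partial u_i$. The *partial radii* of a differential module $W\neq0$ over $L$ are defined by spectral norms:
$$R_i(W,u)=\omega\,\big|\nabla_{\partial/\partial u_i}\big|_{\mathrm{sp},W}^{-1}.$$
A polyradius $r$ is *admissible* for $(L,u)$ if $0<r_i<R_i(L,u)$ for all $i$.

Put $\Lambda=K[[T_1,\dots,T_n]]$ and define the Taylor homomorphism
$$\tau:\bar F\to\Lambda,\qquad \tau f=\sum_I\frac{\partial^If}{I!}T^I,\qquad \Delta f=\tau f-f .$$
For every chart we have $\Lambda=K[[\Delta u]]$, and $\tau f=\sum\partial_u^If\,(\Delta u)^I/I!$ by the chain rule. So any statement about $(F,t)$ applies to every chart. The ring
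$$A(u,r)=K\langle\Delta u_1/r_1,\dots,\Delta u_n/r_n\rangle\subset\Lambda$$
is the ring of a closed polydisc, called *generic* when $r$ is admissible.

Fix weights $b$ with $0<b_i\le R_i(F,t)$. The *multiradius* of a module over $F$ with constituents $W_j$ is the multiset
$$\mathcal R_j=\min\big(1,\ \min_iR_i(W_j,t)/b_i\big).$$
By Lemma 2 below, for $0<s<1$ the number $\#\{j:\mathcal R_j>s\}$ is the dimension of the space of solutions in $A(t,sb)$.

Fix a finite extension $L/F$ of degree $d$. For a module $E$ over $L$, let $\varphi_*E$ be $E$ viewed over $F$. For $0<s<1$ put
$$B(s)=A(t,sb)\otimes_{\tau,F}L,\qquad A_L(s)=A(t,sb)[\tau L]\subset\Lambda .$$
Thus $B(s)$ is the ring of the preimage of a generic polydisc, and $A_L(s)$ is the ring of its component through the base point. Let $N(s)$ be the number of components.

**Geometric meaning.** Let $X$ be quasi-smooth of dimension $n$ over any complete field $k\supset\mathbb Q_p$. Let $x\in X$ and $F=\mathcal H(x)$. Call $x$ *nondegenerate* if the fibre of $X_K\to X$ over $x$ is a neighbourhood of the tautological $K$-point. Functions on $X$ have constant absolute value on this fibre. Cauchy's inequalities therefore show that any étale coordinates $t$ at $x$ put us in the setting above.

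Nondegeneracy is preserved in both directions by quasi-étale maps. It holds at Gauss points, hence at all monomial (Abhyankar) points. It also holds at all points of type 2, 3 or 4 of a curve. For $\varphi:Y\to X$ finite étale, the fibre of $\varphi_*\mathcal E$ at $x$ is $\bigoplus_{y\mapsto x}\varphi_*(\mathcal E\otimes\mathcal H(y))$. So it suffices to treat one extension $L=\mathcal H(y)$.

### 1.3. New results

**Theorem A (polydisc theorem).** *There is a sequence $0=s_0<s_1<\cdots$ tending to $1$ and, for each $\alpha\ge0$, a chart $(L_\alpha,u_\alpha)$ with $L_\alpha\supset L$ and monomials*
$$f_{\alpha,i}(R)=c_{\alpha,i}R^{q_{\alpha,i}}\qquad(1\le i\le n,\quad c_{\alpha,i}>0,\quad q_{\alpha,i}\in\{1,p,p^2,\dots\})$$
*with the following properties.*

1. *For nonzero $s\in[s_\alpha,s_{\alpha+1}]$, the polyradius $r=(f_{\alpha,i}^{-1}(s))_i$ is admissible for $(L_\alpha,u_\alpha)$, and $A_L(s)=A(u_\alpha,r)$.*
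2. *For nonzero $s\in[s_\alpha,s_{\alpha+1})$, we have $N(s)=d/\prod_iq_{\alpha,i}$, and all $N(s)$ components are polydiscs.*

*One can take $(L_0,u_0)=(L,t)$ and $q_{0,i}=1$.*

These data depend only on the morphism and on $t,b$. Define $\nu_1,\dots,\nu_d\in(0,1]$ by $\#\{l:\nu_l>s\}=N(s)$. For an irreducible module $W$ over $L$, put
$$\sigma_\alpha(W)=\min_i f_{\alpha,i}\big(R_i(W\otimes_L L_\alpha,u_\alpha)\big).$$
Let $\sigma(W)=\sigma_\alpha(W)$ for the first $\alpha$ such that $\sigma_\alpha(W)\le s_{\alpha+1}$. If there is no such $\alpha$, let $\sigma(W)=1$.

**Theorem B (pushforward formula).** *Take any data as in Theorem A. Let $E$ be a differential module over $L$ with constituents $W_1,\dots,W_m$. The multiradius of $\varphi_*E$ is*
$$\big(\min(\nu_l,\sigma(W_j))\big)_{1\le l\le d,\ 1\le j\le m}.$$

On a curve, take $t$ and every $u_\alpha$ to be coordinates of the generic discs at $x$ and $y$, and take $b=R_1(F,t)$. The $f_{\alpha,1}$ are then, up to normalization, the monomial pieces of the profile $f^y_\varphi$. For $W$ of radius $R$ we get $\sigma(W)=f^y_\varphi(R)$, and $(\min(\nu_l,\sigma(W)))_l$ is the family $F^y(R)^{*\mathfrak s^y}$ of [BP]. So [BP, Theorem 3.6] is the case $n=1$.

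The next theorem determines what the multiradius of $E$ alone can give. Call a chart $(L,v)$ *standard* if $R_i(L,v)=|v_i|$ for all $i$; this is "rational type" in [KX]. Monomial points over an algebraically closed field have standard charts. Indeed, their fields are unramified over Gauss fields by the stability theorem [Ku], and Lemma 3 applies.

Suppose that $(F,t)$ and $(L,v)$ are standard, and use the weights $|t_i|$ and $|v_i|$. Put $Q(R)=A(v,R|v|)$ and
$$f_+(R)=\max_i\frac{\|\Delta t_i\|_{Q(R)}}{|t_i|},\qquad f_-^{-1}(s)=\max_i\frac{\|\Delta v_i\|_{A_L(s)}}{|v_i|},\qquad \delta=\Big|\det\frac{\partial t}{\partial v}\Big|\prod_i\frac{|v_i|}{|t_i|}.$$
The *height* of a module is $\operatorname{ht}=-\sum_j\log\mathcal R_j$.

**Theorem C.** *These formulas define increasing homeomorphisms $f_-\le f_+$ of $[0,1]$, and the following hold.*

1. *If $W$ is irreducible of radius $R$, then $f_-(R)\le\sigma(W)\le f_+(R)$.*
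2. *Suppose $F$ contains an algebraically closed field of constants $k$ with $|k^\times|=|L^\times|$. For each $R\in|k^\times|\cap(0,1)$, both bounds are attained in rank one. The multiradius of $E$ determines that of $\varphi_*E$ for all $E$ if and only if $f_-=f_+$.*
3. *For $E$ of rank $m$,*
$$\operatorname{ht}(\varphi_*E)\le d\operatorname{ht}(E)+m\operatorname{ht}(\varphi_*L),\qquad -\frac dn\log\delta\le\operatorname{ht}(\varphi_*L)\le-d\log\delta .$$
*The last inequality is an equality if and only if, for each $\alpha$, at most one $q_{\alpha,i}$ exceeds $1$.*

For example, $(t_1,t_2)=(v_1^p,v_2)$ gives $f_+(R)=R$ and $f_-(R)=\max(|p|R,R^p)$. So for $n\ge2$ no formula can use only the multiradius of $E$. Part 3 is the higher-dimensional counterpart of [BP, Theorem 4.7].

Section 6 identifies the $\nu_l$ with ramification jumps. Section 7 shows that Theorem A fails if one requires $L_\alpha=L$, or finitely many charts in total.

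## 2. Preliminaries

The material of this section is in the spirit of Dwork's and Robba's theory of generic discs.

Write $|\cdot|_r$ for the Gauss norm on $A=A(t,r)$. An element $\phi$ is a unit exactly when $|\phi-\phi(0)|_r<|\phi(0)|$. Hence
$$|\phi|_r=\sup\{|\lambda|:\lambda\in K,\ \phi-\lambda\notin A^\times\}.$$
So the norm depends only on the $K$-algebra, and we also write it $\|\cdot\|_A$. Inclusions between the rings $A(u,r)$ are contractive, and finite inclusions are isometric. Conversely, $A(u,r')\subset A$ whenever each $\Delta u_i$ lies in $A$ and has norm at most $r_i'$.

**Lemma 1.**
(a) *If $\tau F\subset A=A(t,r)$, then $M=\{f\in\bar F:\tau f\in A\}$ is a field, and $|\Delta f|_r<|f|$ for $f\in M^\times$. In particular $\tau:M\to A$ is isometric and $r_i<|t_i|$.*

(b) *The polyradius $r$ is admissible if and only if $\tau F\subset A(t,r')$ for some $r'$ with all $r_i'>r_i$.*

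*Proof.* (a) $M$ is a ring between $F$ and $\bar F$, hence a field. So $\tau f$ is a unit for $f\in M^\times$.

(b) We have $|\partial_i^e/e!|^{1/e}\to R_i(F,t)^{-1}$ as $e\to\infty$, which gives one direction. If $\tau F\subset A(t,r')$, then (a) gives $|\partial_i^e/e!|\le r_i'^{-e}$, so $r_i'\le R_i(F,t)$. ∎

For the rest of §2 and in §3, $r$ is admissible and $A$, $M$ are as in Lemma 1.

**Lemma 2.** *Let $E\ne0$ be a module over $F$ with constituents $W_j$. Put $E(r)=\{v\in E:|\nabla^Iv/I!|\,r^I\to0\}$.*

(a) *$E(r)$ is a submodule. It equals $E$ if and only if $r_i<R_i(E,t)$ for all $i$.*

(b) *The values at $T=0$ of the horizontal sections of $E\otimes_\tau A$ form the space $E(r)\otimes_FK$.*

(c) *$\dim E(r)=\#\{j:R_i(W_j,t)>r_i\text{ for all }i\}$.*

*Proof.* (a) The map $v\mapsto\sum\nabla^Iv\,T^I/I!$ is $\tau$-semilinear and turns $\nabla_i$ into $\partial/\partial T_i$. So $E(r)$ is a submodule. The inequalities $r_i<R_i(E,t)$ clearly imply $E(r)=E$.

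Conversely, suppose $E(r)=E$. The Leibniz rule in a basis gives $|\nabla_i^e/e!|r_i^e\to0$ in operator norm. For $e$ a power of $p$ we have $|e!|=\omega^{e-1}$, so this quantity is at least $\omega(r_i/R_i(E,t))^e$. Hence $r_i<R_i(E,t)$.

(b) Fix a basis of $E$, and let $G_v$ be the coordinate vector of $\sum\nabla^Iv\,T^I/I!$. The formal horizontal section with initial value $v$ is $\sum\nabla^Iv\otimes(-T)^I/I!$. Its coordinate vector is $\kappa(G_v)$, where
$$\kappa\Big(\sum c_IT^I\Big)=\sum\tau(c_I)(-T)^I.$$
The map $\kappa$ is an involution of $F[[T]]$, and it preserves $F\langle T/r\rangle$ by Lemma 1. So if $Y$ is the formal fundamental matrix with $Y(0)=1$, then $E(r)$ is the set of $v$ such that $Yv$ converges on the polydisc.

This condition commutes with extension of the valued field of scalars. To see this, write a vector as $\sum\lambda_jv_j$ with the $\lambda_j$ linearly independent over $F$, and use the equivalence of norms on $\sum F\lambda_j$. This proves (b). It also shows that $\dim E(r)$ is unchanged by isometric extensions of the differential field for which $r$ stays admissible.

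(c) By (a), it suffices to show that $\dim E(r)$ is additive in exact sequences. Choose an admissible $R$ with all $R_i>r_i$. Use $\tau$ to replace $F$ by the completion of $K(T)$ for the $R$-Gauss norm. For each $i$, this is a Gauss completion of $k'(T_i)$ for a complete field $k'$.

We use the strong decomposition theorem [Ke, Theorem 10.6.2]. It says that a finite $\partial/\partial T_i$-module over such a field is a direct sum of modules in each of which all Jordan–Hölder factors have the same radius. By the one-variable case of (a),
$$E^{(i)}=\{v:|\nabla_i^ev/e!|r_i^e\to0\}$$
is the sum of the summands of radius greater than $r_i$. So $E\mapsto E^{(i)}$ is exact. It takes differential modules to differential modules, because the $\nabla_j$ are bounded and commute. By (a), $E\mapsto E(r)$ is the composite of these $n$ exact functors. ∎

For a field embedding $\iota$ and a series $\phi$, write $\phi^\iota$ for the series obtained by applying $\iota$ to the coefficients.

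**Lemma 3.** (a) *$M$ has no nontrivial tame extension. Hence $\operatorname{Gal}(\bar F/M)$ is a pro-$p$ group.*

(b) *Let $K'\supset K$ be complete and algebraically closed, and let $\beta\in K'^n$ satisfy $|\beta_i|\le r_i$. There is an isometric embedding $\iota:\bar F\to K'$ such that*
$$(\tau f)^\iota(T)=(\tau f)(\beta+T)\quad(f\in F),\qquad |\iota z-z|<|z|\quad(z\in\bar F^\times).$$

*Proof.* (a) For $f\in M^\times$ and $\ell$ prime to $p$, the binomial series $(1+\Delta f/f)^{1/\ell}$ converges in $A$. So $M$ contains all $\ell$-th roots of $f$.

Next let $z$ be a root of a monic $P\in M^\circ[Z]$ with $|P'(z)|=1$. Since $|\tau P-P|_r<1$, Newton's iteration gives a root of $\tau P$ in $A$ with constant term $z$. Such a root is unique in $\Lambda$, so it is $\tau z$. Thus $z\in M$. Since $M$ is henselian, (a) follows.

(b) On $M$ put $\iota f=(\tau f)(\beta)$. The first identity is Taylor's formula, and $|\iota f-f|<|f|$ for $f\in M^\times$ by Lemma 1. Any extension of $\iota$ to $\bar F$ is isometric, since $M$ is henselian.

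Let $z\in\bar F^\times$. By (a), $q=[M(z):M]$ is a power of $p$, and every $M$-conjugate $z'$ of $z$ satisfies $|z'-z|<|z|$. So the norm $f\in M$ of $z$ satisfies $|z^q-f|<|f|$. Then $(\iota z/z)^q$ has residue $1$, and hence so does $\iota z/z$. ∎

## 3. Kummer covers of a generic polydisc

The key statement is the following.

**Proposition 4.** *Let $g\in F^\times$ have no $p$-th root in $M$. There is $h\in M^\times$ such that $g'=g/h^p$ satisfies*
$$\Big|\Delta g'-\sum_i\partial_i(g')T_i\Big|_r<|\Delta g'|_r. \tag{1}$$

We first correct the series $\tau g$ by the $p$-th power of a polynomial (Lemma 5). We then realize the correction by an element of $M$, using Lemma 6.

Removing $p$-th powers from a Kummer equation is a classical technique; compare [Ep] and [Ma]. Homogeneity of the generic disc is used in [BP], and a related linearity phenomenon appears in Saito's work [S2].

Call a polynomial *$p$-free* if none of its exponents lies in $p\mathbb N^n$. We shall use the following telescoping identity for polynomials over a perfect field of characteristic $p$:
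$$P=\theta^p-\theta\quad\Longrightarrow\quad\sum_{e\ge0}(P_{p^eJ})^{1/p^e}=0\ \text{ for all }J\notin p\mathbb N^n. \tag{2}$$

**Lemma 5.** *Let $g$ be as in Proposition 4 and put $\gamma=\tau g/g$. There is $H\in\bar F[T]$ with $H(0)=1$ and $|H-1|_r<1$ such that $\gamma=H^p(1+\phi)$, where the linear part $\ell$ of $\phi$ satisfies*
$$|\phi-\ell|_r<|\ell|_r=:c,\qquad \omega^p\le c<1 .$$

*Proof.* **Step 1: removing $p$-th powers.** Let $\gamma_0$ be the truncation of $\gamma$ in degrees at most $pD$, with $D$ so large that $|\gamma-\gamma_0|_r<\omega^p$. For $H\in\bar F[T]$ of degree at most $D$, let $\Phi(H)$ be the part of $H^p$ with exponents in $p\mathbb N^n$. Then
$$\Big|\Phi(H)-\sum H_I^pT^{pI}\Big|_r\le|p|\,|H|_r^p,\qquad\text{so}\qquad|\Phi(H)|_r=|H|_r^p. \tag{3}$$
Thus $\Phi$ is a homogeneous polynomial map between affine spaces of the same dimension, and $\Phi^{-1}(0)=\{0\}$. Such a map is finite, hence surjective on $\bar F$-points. Choose $H$ so that $\psi=\gamma_0-H^p$ is $p$-free.

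Multiplying $H$ by a $p$-th root of unity, we may assume $H(0)=1$. From (3) and $|\gamma_0-1|_r<1$ we get $|H-1|_r<1$. So $c:=|\psi|_r<1$. Put $\phi=\gamma/H^p-1$.

If $c<\omega^p$, then $|\phi|_r<\omega^p$ and $(1+\phi)^{1/p}$ converges in $A$. This would give $g^{1/p}\in M$. Hence $c\ge\omega^p$, and $|\phi-\psi|_r<c$.

**Step 2: translating.** Choose $K'$ as in Lemma 3 containing elements $\lambda_i$ with $|\lambda_i|=r_i$. Series of norm at most $1$ reduce to polynomials in $S_i=T_i/\lambda_i$ over the residue field $\widetilde{K'}$. Choose $\pi\in K'$ with $|\pi|^p=c$, taking $\pi^{p-1}=-p$ if $c=\omega^p$. Let $\Psi$ be the reduction of $\psi/\pi^p$. It is nonzero and $p$-free. We must show that it is linear.

Let $\beta$ and $\iota$ be as in Lemma 3. Then $\gamma^\iota(T)=\gamma(\beta+T)/\gamma(\beta)$, so
$$\frac{1+\phi(\beta+T)}{(1+\phi(\beta))(1+\phi^\iota(T))}=(1+\eta)^p,\qquad 1+\eta=\frac{H^\iota(T)H(\beta)}{H(\beta+T)} .$$
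Since $|\phi^\iota-\phi|_r<c$, the left side is $1+\psi(\beta+T)-\psi(\beta)-\psi(T)$ up to an error of norm less than $c$.

If $|\eta|_r>\omega$, then $|(1+\eta)^p-1|_r=|\eta|_r^p$. So in all cases $|\eta|_r\le|\pi|$. Let $\theta$ be the reduction of $\eta/\pi$, and let $\xi$ be the reduction of $(\beta_i/\lambda_i)_i$. We obtain
$$\Psi(S+\xi)-\Psi(S)-\Psi(\xi)=\begin{cases}\theta^p&\text{if }c>\omega^p,\\ \theta^p-\theta&\text{if }c=\omega^p.\end{cases}$$
Here $\xi\in\widetilde{K'}^n$ is arbitrary, and $\theta\in\widetilde{K'}[S]$ depends on $\xi$.

**Step 3: linearity.** Write the left side as $\sum_{J\ne0}D_J(\xi)S^J$, with polynomials $D_J$. We claim that $D_J=0$ for $J\notin p\mathbb N^n$. This is clear if $c>\omega^p$.

Suppose $c=\omega^p$ and $D_J\neq0$. Let $e$ be maximal with $D_{p^eJ}\ne0$. By (2),
$$D_{p^eJ}=-\sum_{j<e}(D_{p^jJ})^{p^{e-j}} .$$
So $e\ge1$ and $D_{p^eJ}$ is a $p$-th power. But its exponents have the form $I-p^eJ$ with $I\notin p\mathbb N^n$, so it is also $p$-free. It is therefore zero, a contradiction.

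Taking for $J$ the unit vectors shows that every $\partial\Psi/\partial S_i$ is constant. Since $\Psi$ is $p$-free, it is linear. ∎

The next lemma gives elements of $M$ that are close to the coordinates but almost constant on the polydisc.

**Lemma 6.** *Let $r_i<R_i<|t_i|$ and $\varepsilon>0$. There is $z_i\in M$ with $|z_i-t_i|<R_i$ and $|\Delta z_i|_r<\varepsilon$.*

*Proof.* Drop the index $i$. Choose $a\in\bar{\mathbb Q}\subset\bar F$ with $r<|a|<R$, and note that $\Delta a=0$. For $q$ a large power of $p$, let $w$ be a root of $w^q+aw=t$. The Newton polygon gives $|w|=|t|^{1/q}$. So $|aw|\to|a|$ as $q\to\infty$, and the root is simple for large $q$.

Fix $\vartheta<1$ such that $r\le\vartheta|aw|$ for all large $q$. The $\vartheta$-Gauss norm $\varepsilon_q$ of $P_q(U)=(1+U)^q-1$ tends to $0$. Hence, for large $q$,
$$U\longmapsto\frac{T-w^qP_q(U)}{aw}$$
is a contraction of $\{U\in A:U(0)=0,\ |U|_r\le\vartheta\}$. For its fixed point $U$, the series $w(1+U)$ solves $Z^q+aZ=t+T$ and has constant term $w$. So it equals $\tau w$, and $w\in M$.

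Put $z=w^q$. For large $q$ we have $|z-t|=|aw|<R$ and $|\Delta z|_r\le|t|\varepsilon_q<\varepsilon$. ∎

*Proof of Proposition 4.* Take $H,\phi,\ell,c$ from Lemma 5. Let $F_1/F$ be a finite extension containing the coefficients of $H$. By continuity of Gauss norms, there is a polyradius $R$, admissible for $(F,t)$ and with all $R_i>r_i$, such that
$$|H-1|_R<1,\qquad|\phi|_R<1,\qquad|\phi-\ell|_R<c. \tag{4}$$
Choose $r^1\le r$ admissible for $(F_1,t)$, and choose $0<\varepsilon<\omega^p$. By Lemma 6 there is $z\in M^n$ such that $\beta=z-t$ satisfies
$$|\beta_i|<R_i,\qquad|\Delta z_i|_r\le\varepsilon r_i^1 .$$
Let $\iota:\bar F\to K$ be given by Lemma 3(b), applied to $R$ and $\beta$. For $f\in F$, the series $\iota f=\sum(\partial^If/I!)\beta^I$ converges in the complete field $F(z)\subset M$. In particular $\iota(\bar F)\subset\bar F$.

We claim that
$$\tau(\iota f)=(\tau f)^\iota(\Delta z)\qquad(f\in F_1). \tag{5}$$
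For $f\in F$, apply the isometry $\tau:F(z)\to A$ term by term. Since $\tau\beta=\beta+\Delta z-T$, Taylor's formula gives
$$\tau(\iota f)=(\tau f)(T+\tau\beta)=(\tau f)(\beta+\Delta z)=(\tau f)^\iota(\Delta z).$$
The two sides of (5) are thus ring homomorphisms $F_1\to\Lambda$ that agree on $F$ and agree modulo $T$. They are equal because $F_1/F$ is separable.

By (5), and by Lemma 1 applied to $F_1$ and $r^1$, we have
$$\iota(F_1)\subset M,\qquad|\Delta(\iota f)|_r\le\varepsilon|f|\quad(f\in F_1). \tag{6}$$
Since $\varepsilon<\omega^p$, the element $\iota g$ has a $p$-th root in $M$. Put
$$h=(\iota g)^{1/p}H^\iota(-\beta)\in M^\times.$$
Evaluate the identity $(\tau g)^\iota=\iota g\cdot(H^\iota)^p(1+\phi^\iota)$ at $T=-\beta$. The left side becomes $g$, so
$$g'=g/h^p=1+\phi^\iota(-\beta).$$
This series converges in $F(z)\iota(F_1)$, a finite extension of $F$ inside $M$. So we may again apply $\tau$ term by term:
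$$\tau g'=1+\sum_I\tau(\iota\phi_I)\,(T-\beta-\Delta z)^I .$$
By (4) and (6), this differs from $1+\phi^\iota(T-\beta)$ by an element of norm at most $\varepsilon<c$. By (4) again, $\phi^\iota(T-\beta)-\phi^\iota(-\beta)$ differs from $\ell^\iota(T)$ by an element of norm less than $c$. Hence $|\Delta g'-\ell^\iota|_r<c=|\ell^\iota|_r$, which implies (1). ∎

## 4. Proofs of Theorems A and B

The ring $B(s)$ is finite étale over the regular domain $A(t,sb)$. So it is a product of $N(s)$ domains, each finite and faithfully flat over $A(t,sb)$. Its image $A_L(s)$ in $\Lambda$ is one of these factors.

The group $\operatorname{Gal}(\bar F/F)$ acts on coefficients and fixes $\tau F$. It therefore acts on $B(s)$, trivially on $L$ and compatibly with the derivations. It is transitive on the fibre $\operatorname{Hom}_F(L,K)$ over $T=0$, hence on the components. So all components are conjugate, and
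$$N(s)=d\big/\operatorname{rank}_{A(t,sb)}A_L(s). \tag{7}$$

### Proof of Theorem A

We prove a local statement that is stable under induction.

**Claim.** *Let $r(s)=(a_is^{e_i})_i$ with $a_i,e_i>0$, and suppose $r(s^*)$ is admissible for $(F,t)$. Let $\mathcal I$ be a sufficiently short closed interval with endpoint $s^*$, on either side of $s^*$. There are a chart $(L',u)$ with $L'\supset L$, constants $c_i>0$ and powers $q_i$ of $p$ such that, for $s\in\mathcal I$, the polyradius $r'(s)=(c_ir_i(s)^{1/q_i})_i$ is admissible for $(L',u)$ and*
$$A(t,r(s))[\tau L]=A(u,r'(s)).$$
*This ring has rank $\prod q_i$ over $A(t,r(s))$, except possibly at the right endpoint of $\mathcal I$.*

Let $M$ be the field attached to $r(s^*)$. We argue by induction on $[LM:M]$.

Let $F'\subset M$ be finite over $F$. Lemma 2(a), applied to the module $F'$, shows that $r(s)$ is admissible for $(F',t)$ at $s^*$, and hence near $s^*$. So we may freely replace $F$ and $L$ by $F'$ and $LF'$. In particular, if $L\subset M$, the chart $(L,t)$ works.

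Suppose $L\not\subset M$. A proper open subgroup of a pro-$p$ group lies in a normal subgroup of index $p$. Also $\mu_p\subset M$. So by Lemma 3(a), there is $w\in LM\setminus M$ with $g=w^p\in M$. After enlarging $F$, applying Proposition 4 and enlarging $F$ again, we may assume that $g\in F$, that $w\in L$, and that $g$ satisfies (1) at $r(s^*)$.

The strict inequality (1) persists for all $r$ near $r(s^*)$. After shrinking $\mathcal I$, a single index $i$ maximizes $|\partial_ig|\,r_i(s)$ throughout $\mathcal I$. Consider any $r$ near $r(s^*)$ for which this index is maximal. Put $S=\Delta g/g$ and $c=|\partial_ig/g|\,r_i<1$. Then
$$A(t,r)=K\langle S/c,\ T_j/r_j\ (j\ne i)\rangle ,$$
because by (1) this substitution is a linear isometry up to strictly smaller terms.

Now $U=\Delta w/w$ satisfies $(1+U)^p-1=S$. There are two cases.

- If $c<\omega^p$, the linear term $pU$ strictly dominates at radius $c/|p|$. So $K\langle S/c\rangle=K\langle U/(c/|p|)\rangle$.
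- If $c\ge\omega^p$, Weierstrass division shows that $K\langle U/c^{1/p}\rangle$ is free over $K\langle S/c\rangle$, with basis $1,U,\dots,U^{p-1}$.

Let $t'$ be obtained from $t$ by replacing $t_i$ with $w$. Then $(F(w),t')$ is a chart, and
$$A(t,r)[\tau w]=A(t',r''),\qquad r_i''=|w|\min(c^{1/p},c/|p|),\quad r_j''=r_j\ \ (j\ne i). \tag{8}$$
The rank is $1$ in the first case and $p$ in the second. Formula (8) also applies to $\vartheta r$ for $\vartheta>1$ close to $1$. So $r''$ is admissible for $(F(w),t')$ by Lemma 1(b).

Along $r(s)$, the number $c$ is a strictly increasing monomial in $s$. After shrinking $\mathcal I$, one of the two cases holds throughout $\mathcal I$, except possibly at the right endpoint, where the two expressions for $r_i''$ then agree. So $r''(s)$ is again a monomial path.

The field $M'$ attached to $(F(w),t')$ and $r''(s^*)$ contains $M(w)$. Hence $[LM':M']<[LM:M]$. Applying the induction hypothesis to $L/F(w)$ and composing with (8) proves the Claim.

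Finally take $r(s)=sb$. For small $s$ this is admissible for $(L,t)$, which gives the first chart. Each compact subinterval of $(0,1)$ is covered by finitely many intervals from the Claim. Subdividing gives the sequence $(s_\alpha)$ and part 1. Part 2 follows from (7) and the conjugacy of the components. ∎

### Proof of Theorem B

Restriction of scalars is exact, so we may assume that $E$ is irreducible, of rank $m$. Let $\Sigma(s)\subset E\otimes_LK$ be the space of initial values of horizontal sections of $E\otimes_\tau A_L(s)$. It decreases as $s$ grows.

We have $\varphi_*E\otimes_\tau A(t,sb)=E\otimes_LB(s)$, and the components of $B(s)$ are conjugate. So Lemma 2 gives
$$\#\{j:\mathcal R_j(\varphi_*E)>s\}=N(s)\dim\Sigma(s). \tag{9}$$

Let $s\in[s_\alpha,s_{\alpha+1}]$, and put $r=(f_{\alpha,i}^{-1}(s))_i$ and $E_\alpha=E\otimes_LL_\alpha$. By Theorem A and Lemma 2(b), applied in the chart $(L_\alpha,u_\alpha)$,
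$$\Sigma(s)=E_\alpha(r)\otimes_{L_\alpha}K.$$
The group $\operatorname{Gal}(\bar F/L)$ preserves $A_L(s)$, and hence $\Sigma(s)$. So the differential submodule $E_\alpha(r)\otimes\bar F$ of $E\otimes\bar F$ descends to a submodule of $E$. Therefore $\dim\Sigma(s)$ is $0$ or $m$. By Lemma 2(a), it is $m$ exactly when $s<\sigma_\alpha(E)$.

It follows that, on all of $(0,1)$, $\dim\Sigma(s)=m$ exactly when $s<\sigma(E)$. So the right side of (9) equals $m\cdot\#\{l:\min(\nu_l,\sigma(E))>s\}$. ∎

## 5. Proof of Theorem C

**The functions $f_\pm$.** Write $\chi(s)$ for the expression defining $f_-^{-1}(s)$. By Theorem A, on $[s_\alpha,s_{\alpha+1}]$ it is a continuous piecewise monomial function whose exponents have the form
$$\sum_iI_i/q_{\alpha,i},\qquad I\in\mathbb N^n\setminus\{0\}. \tag{10}$$
So $\chi$, like $f_+$, is continuous, strictly increasing, and tends to $0$ at $0$.

Since $\tau v_i$ is a unit of $A_L(s)$, we have $\chi(s)<1$. The series $\Delta t_i$ has no constant term and has norm less than $|t_i|$ in every $Q(R)$ with $R<1$. So $f_+(R)\le R$. The definitions give the inclusions
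$$Q(\chi(s))\subset A_L(s),\qquad A_L(f_+(R))\subset Q(R). \tag{11}$$
The first is contractive, and $\|\Delta t_i\|_{A_L(s)}=s|t_i|$. Hence $s\le f_+(\chi(s))\le\chi(s)<1$. So both functions tend to $1$ at $1$, and $f_-=\chi^{-1}\le f_+$.

**Part 1.** By Lemma 2, $W$ is trivial over $Q(R')$ for $R'<R$, and it has no nonzero solution in $Q(R)$ if $R<1$. By (11), it is trivial over $A_L(f_-(R'))$ for $R'<R$, and it has no nonzero solution in $A_L(f_+(R))$ if $R<1$. The description of $\sigma$ in the proof of Theorem B gives both bounds.

**Part 2.** Let $s=f_-(R)$ or $s=f_+(R)$. In the first case let $g$ be a $v_i$ attaining the maximum defining $\chi(s)$. In the second, let $g$ be a $t_i$ attaining the maximum defining $f_+(R)$. In both cases $\Delta g$ has the same norm $\mu$ in $Q(R)$ and in $A_L(s)$, and $\mu\in|k^\times|$.

For $\lambda\in k$ with $|\lambda|=\omega/\mu$, consider the rank one module $E_\lambda=(L,\ d-\lambda\,dg)$. Its formal solution is $y=\exp(\lambda\Delta g)$. This lies in $Q(R')$ for $R'<R$ and in $A_L(s')$ for $s'<s$, because $\lambda\Delta g$ has norm less than $\omega$ in those rings.

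Suppose $y$ lies in $Q(R)$ or in $A_L(s)$. In that ring, $y^p=1+p\lambda\Delta g$ up to terms of norm less than $\omega^p$. Take $\pi^{p-1}=-p$. As in Step 2 of Lemma 5, the reduction $P$ of $p\lambda\Delta g/\pi^p$ must have the form $\theta^p-\theta$.

The polynomial $P$ is nonzero and has no constant term. Multiplying $\lambda$ by a unit of $k^\circ$ with residue $\zeta$ replaces $P$ by $\zeta P$. By (2), $\zeta P$ has the form $\theta^p-\theta$ for only finitely many $\zeta$. So we can choose $\lambda$ such that $y$ lies in neither ring. Then $E_\lambda$ has radius $R$ and $\sigma(E_\lambda)=s$.

If $f_-=f_+$, Theorem B and part 1 express the multiradius of $\varphi_*E$ through that of $E$. Otherwise $f_-(R)\ne f_+(R)$ for some $R\in|k^\times|$, by density. The two modules just constructed have the same radius $R$. The largest radii of their pushforwards are $f_-(R)$ and $f_+(R)$.

**Part 3.** Put
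$$\operatorname{vol}A(u,r)=\Big|\det\frac{\partial t}{\partial u}\Big|\prod_i\frac{r_i}{|t_i|}.$$
If $A(u',r')\subset A(u,r)$, contractivity gives $|\partial u_i'/\partial u_j|\,r_j\le r_i'$. Hence $\operatorname{vol}A(u,r)\le\operatorname{vol}A(u',r')$. In particular the volume depends only on the ring.

Put $x_i(s)=1/q_{\alpha,i}$ on $[s_\alpha,s_{\alpha+1})$. By Theorem A, the function $V(s)=\operatorname{vol}A_L(s)$ is continuous, equals $s^n$ near $0$, and has logarithmic slope $\sum x_i$. Since $\operatorname{vol}Q(R)=\delta R^n$, the inclusions (11) give $V(s)\to\delta$ as $s\to1$. Together with $N=d\prod x_i$, this yields
$$-\log\delta=\int_0^1\sum_i(1-x_i)\frac{ds}s,\qquad\operatorname{ht}(\varphi_*L)=d\int_0^1\Big(1-\prod_ix_i\Big)\frac{ds}s .$$
For $x_i\in(0,1]$ we have
$$\frac1n\sum(1-x_i)\le1-\prod x_i\le\sum(1-x_i),$$
with equality on the right exactly when at most one $x_i$ differs from $1$. This proves the assertions about $\operatorname{ht}(\varphi_*L)$.

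For the remaining inequality we may assume that $E$ is irreducible, of radius $R$. Put $\sigma=\sigma(E)$. Theorem B gives
$$\operatorname{ht}(\varphi_*E)=m\operatorname{ht}(\varphi_*L)+m\int_\sigma^1N(s)\frac{ds}s .$$
By (10), the logarithmic slope of $\chi$ is at least $\min x_i\ge N/d$. So the integral is at most $-d\log\chi(\sigma)$. By part 1, this is at most $-d\log R$. ∎

## 6. Ramification

Let $k$ be complete and algebraically closed. Assume that $F$ and $L$ are finite unramified extensions of the completions of $k(t)$ and $k(v)$, respectively, for the Gauss norms of polyradius $1$. This is the $n$-dimensional analogue of a point of type 2. Take $b_i=1$, and let $L/F$ be Galois with group $G$.

By the stability theorem [Ku], $L/F$ is defectless. The value groups agree, so $L^\circ$ is finite free over $F^\circ$. Choose a presentation $L^\circ=F^\circ[Z_1,\dots,Z_e]/\mathfrak I$. Following Abbes and Saito [AS] (see [S1] for nondiscrete valuations), put
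$$Y_s=\{z\in\mathbb D_K^e:|P(z)|\le s\text{ for all }P\in\mathfrak I\},$$
where $\mathbb D^e_K$ is the closed unit polydisc. This affinoid contains the set $G=\operatorname{Hom}_F(L,K)$. The ramification group $G^s$ consists of the elements in the connected component of the identity.

**Corollary D.** *For $0<s<1$ we have $(G:G^s)=N(s)$. Hence $\#G^s=\prod_iq_{\alpha,i}$ on $[s_\alpha,s_{\alpha+1})$. The radii of $\varphi_*L$ that are less than $1$ are the jumps of $(G^s)$ in $(0,1)$, and the multiplicity of each is the drop of $(G:G^s)$ there.*

This gives, at such points, the relation asked for in [BP, Remark 4.4]. The proof adapts the idea of Xiao's comparison of thickening spaces with Abbes–Saito spaces [Xi].

*Proof.* Let $K'\supset K$ be complete, and let $\mathfrak a=\{|\cdot|\le s\}\subset K'^\circ$. Consider a $k^\circ$-homomorphism $\bar\iota:L^\circ\to K'^\circ/\mathfrak a$. Any lifts of the $\bar\iota(v_i)$ have algebraically independent residues over $\tilde k$, so they define an embedding of the Gauss field. By étaleness they determine a unique lift $\iota:L^\circ\to K'^\circ$ of $\bar\iota$. Given one lift $\iota$, all the lifts are therefore
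$$f\longmapsto\sum_I\iota(\partial_v^If/I!)\,\beta^I,\qquad|\beta_i|\le s. \tag{12}$$

The same holds for $F$. So the $K'$-points of $\mathcal M(B(s))$ are the $k^\circ$-homomorphisms $\iota:L^\circ\to K'^\circ$ that are $F^\circ$-linear modulo $\mathfrak a$. We obtain a morphism
$$\mathcal M(B(s))\times\{|w_j|\le s\}\longrightarrow Y_s,\qquad(\iota,w)\longmapsto\iota(Z)+w .$$
A point of $Y_s(K')$ defines an $F^\circ$-homomorphism $L^\circ\to K'^\circ/\mathfrak a$, and its fibre consists of the lifts of that homomorphism. Since (12) holds over every extension of $K'$, the fibre is the image of a polydisc. So it is nonempty and connected.

A continuous surjection of compact Hausdorff spaces with connected fibres induces a bijection on connected components. Hence $G^s$ is the stabilizer of the base component of $\mathcal M(B(s))$. Since $G$ permutes the components transitively, its index is $N(s)$. The other assertions follow from Theorems A and B. ∎

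## 7. The charts in Theorem A cannot be simplified

The following example is modelled on Sweedler's nonmodular inseparable extension [Sw]. Let $L$ and $F$ be the completions of $k(v_1,v_2,v_3)$ and $k(t_1,t_2,t_3)$ for the Gauss norms of polyradius $1$, where
$$t_1=v_1^p+v_3v_2^p,\qquad t_2=v_2^{p^2},\qquad t_3=v_3 .$$
Take $b_i=1$. Put $V_i=\Delta v_i$, $\zeta=v_3^{1/p}\in K$ and $U=V_1+\zeta V_2$. Modulo $p$ we have
$$T_1\equiv U^p+V_3(v_2+V_2)^p,\qquad T_2\equiv V_2^{p^2},\qquad T_3=V_3 .$$
Hence, for $|p|\le s<1$,
$$A_L(s)=K\langle U/s^{1/p},\ V_2/s^{1/p^2},\ V_3/s\rangle .$$

Suppose $A_L(s)=A(u,r)$, with $r$ admissible for a chart $(L',u)$ and $L'\supset L$. Give the cotangent space at the origin its quotient norm. Both $(\Delta u_i)_i$ and $(U,V_2,V_3)$ are orthogonal bases of it.

In the first basis, $V_1$ and $V_2$ have coordinates in $L'$. So the minimum of $\|V_1+cV_2\|$ over $c\in K$ is attained at some $c\in L'$: choose $c$ to cancel a coordinate in which $V_2$ attains its norm. In the second basis,
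$$\|V_1+cV_2\|=\max\big(s^{1/p},\,|c-\zeta|\,s^{1/p^2}\big).$$
Therefore $|c-\zeta|<1$, and so $|c^p-v_3|<1$. The residue of $v_3$ is not a $p$-th power in $\tilde L$. Hence $L'\ne L$.

Now suppose the same chart served for a sequence of values of $s$ tending to $1$. By (11), we would have $\tau L'\subset Q(R)$ for all $R<1$. By Lemma 1, $\partial/\partial v_3$ would then have operator norm at most $1$ on $L'$. But it sends $c^p-v_3$, of absolute value less than $1$, to $pc^{p-1}\partial c/\partial v_3-1$, of absolute value $1$. So no finite set of charts suffices.
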